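\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\e}{\operatorname{e}}
\newcommand{\length}{\operatorname{\lambda}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\tr}{{\mathsf T}}

\begin{document}

\title[Hilbert-Kunz multiplicity of complete intersections]
{On the minimal Hilbert-Kunz multiplicity of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enescu and Shimomoto that, in odd characteristic, the quadric $\sum_{i=0}^d x_i^2=0$ has the least Hilbert-Kunz multiplicity among non-regular complete intersections of dimension $d$. The proof consists of one change of variables and one comparison of ranks of matrices.
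\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\fm,k)$ is a Noetherian local ring that contains a field of characteristic $p>0$, and $q$ is a power of $p$. We write $I^{[q]}$ for the ideal generated by the $q$th powers of the elements of an ideal $I$, and $\length(-)$ for length. The ring $R$ is a \emph{complete intersection} if its completion $\widehat R$ is the quotient of a regular local ring by a regular sequence. It is \emph{unmixed} if $\dim \widehat R/P=\dim R$ for every associated prime $P$ of $\widehat R$.

\begin{Definition}
Let $d=\dim R$. The \emph{Hilbert-Kunz function} of $R$ is $q\mapsto\length(R/\fm^{[q]})$, and the \emph{Hilbert-Kunz multiplicity} of $R$ is
$$\e_{HK}(R)=\lim_{q\to\infty}\frac{\length(R/\fm^{[q]})}{q^d}.$$
The existence of the limit is due to Monsky \cite{Mo}.
\end{Definition}

Among unmixed rings, the value $\e_{HK}(R)=1$ characterizes the regular ones \cite{WY1}, and for fixed $p$ and $d$ the other values stay away from $1$ \cite{BE}. Watanabe and Yoshida \cite{WY2} predicted which ring gives the next value. Put
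$$Q=x_0^2+\cdots+x_d^2,\qquad R_{p,d}=\overline{\mathbf F_p}[[x_0,\dots,x_d]]/(Q).$$

\begin{Conjecture}[Watanabe-Yoshida]
Suppose that $p$ is odd and that $R$ is unmixed and non-regular, of dimension $d\ge2$, with residue field $\overline{\mathbf F_p}$. Then:

$(1)$ $\e_{HK}(R)\ge\e_{HK}(R_{p,d})$;

$(2)$ equality forces $\widehat R\cong R_{p,d}$.
\end{Conjecture}

Part (1) is known for $d\le7$ (\cite{WY2,AE,AC}; see \cite{Me} for a recent account). Enescu and Shimomoto \cite[Theorem 4.6]{ES} proved it for complete intersections of every dimension and with any residue field. They report that Aberbach and Ciuperc\u a obtained this independently. The proof in \cite{ES} passes to an uncountable algebraically closed field and establishes a dense upper semi-continuity theorem there. It then lowers the codimension one step at a time, using Weierstrass preparation, prime avoidance and a division algorithm. For the resulting hypersurface, it perturbs the equation and completes the square one variable at a time. Castillo-Rey \cite{CR} has since proved part (2) for complete intersections, and has also treated $p=2$. As his introduction explains, he refines the same reduction to hypersurfaces and combines it with a comparison of the $A_1$ and $A_2$ singularities.

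The purpose of this note is to prove the theorem of Enescu and Shimomoto directly (Theorem~\ref{main}). If $\widehat R$ is defined by $f,g_1,\dots,g_r$ in the variables $x_0,\dots,x_d,z_1,\dots,z_r$, we consider the pencil
$$Q+tf,\quad z_1+tg_1,\quad\dots,\quad z_r+tg_r,$$
which has the quadric at $t=0$ and $\widehat R$ at $t=\infty$. We expand at the quadric, not at $\widehat R$. Over $k[[t]]$ an explicit substitution makes the pencil constant (Section 3), so its generic Hilbert-Kunz function is that of the quadric. The value at $t=\infty$ can only be larger (Section 2). The residue field is never enlarged and no general member has to be chosen. There is no induction and no separate hypersurface case.

The ingredients have the following sources. Comparing lengths in a pencil, one $q$ at a time, is the idea of \cite{ES}, and the semi-continuity of these lengths goes back to Kunz \cite{Ku}. Liu perturbs all the equations of a complete intersection at once, by linear and quadratic terms, in proving the analogous bound for normalized volumes \cite[Theorem 1.3]{Li}. Straightening a quadratic form by the square root of a symmetric operator is the device in Palais's proof of the Morse lemma \cite{Pa}. What we add is the observation that, at the quadric's end of the pencil, this device handles all the equations in one step.

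Apart from Nakayama's lemma and basic properties of power series rings, we need only the following standard description of complete intersections.

\begin{Proposition}[Cohen; see {\cite[Theorems 28.3 and 21.2]{Ma}}]
\label{cohen}
Let $(R,\fm,k)$ be a complete intersection of characteristic $p$, dimension $d$ and embedding dimension $n$. Then $\widehat R\cong k[[X_1,\dots,X_n]]/I$, where $I$ is generated by $n-d$ elements of $(X_1,\dots,X_n)^2$.
\end{Proposition}

\section{Semi-continuity of the length in a pencil}

The only semi-continuity we use is a fact of linear algebra. The rank of a $k[[t]]$-module $M$ means the dimension of $M\otimes_{k[[t]]}k((t))$ over $k((t))$.

\begin{Lemma}
\label{pencil}
Let $D$ be a finite-dimensional commutative algebra over a field $k$, and let $a_1,\dots,a_c,b_1,\dots,b_c\in D$. Then
$$\dim_k D/(b_1,\dots,b_c)\ \ge\ \rank_{k[[t]]}D[[t]]/(a_1+tb_1,\dots,a_c+tb_c).$$
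\end{Lemma}

\begin{proof}
Fix a $k$-basis of $D$. Let $U$ and $V$ be the matrices of the maps $D^c\to D$ that send $(u_i)$ to $\sum a_iu_i$ and $\sum b_iu_i$, respectively. The left side is $\dim_kD-\rank V$, and the right side is $\dim_kD-\rank(U+tV)$. Each $s\times s$ minor of $V$ is the coefficient of $t^s$ in the corresponding minor of $U+tV$. Hence $\rank(U+tV)\ge\rank V$.
\end{proof}

\section{Rigidity of the quadric hypersurface}

Let $k$ be a field of characteristic other than $2$, and let $d,r\ge0$. Let $\fn$ be the maximal ideal of $S=k[[x_0,\dots,x_d,z_1,\dots,z_r]]$, and put $T=S[[t]]$ and $\fa=\fn T$.

Since $2$ is invertible, $1+u$ has a square root $\sum_{i\ge0}\gamma_iu^i$ in $k[[u]]$: take $\gamma_0=1$, $\gamma_1=\frac12$ and $\gamma_i=-\frac12\sum_{j=1}^{i-1}\gamma_j\gamma_{i-j}$ for $i\ge2$. We will evaluate this series at a matrix.

\begin{Proposition}
\label{rigid}
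Let $f\in\fn^2$ and $g_1,\dots,g_r\in\fn$. There is a $k[[t]]$-algebra automorphism of $T$ that maps $\fa$ onto itself and maps the ideal $(Q,z_1,\dots,z_r)$ onto the ideal $(Q+tf,\,z_1+tg_1,\dots,z_r+tg_r)$.
\end{Proposition}

\begin{proof}
Put $w_j=z_j+tg_j$, and regard $x=(x_0,\dots,x_d)$ as a column vector. We have $\fa=(x,w)+t\fa$, so $\fa=(x,w)$ by Nakayama's lemma. Therefore $f\in\fa^2\subseteq(x)^2+(w)$. As $2$ is invertible, there is a symmetric matrix $A$ over $T$ with
$$f\equiv x^{\tr}Ax\pmod{(w)}.$$
Set
$$B=\sum_{i\ge0}\gamma_it^iA^i,\qquad y=Bx.$$
The sum converges $t$-adically. The matrix $B$ is symmetric and $B^2=1+tA$, so
$$y_0^2+\cdots+y_d^2=x^{\tr}B^2x=Q+t\,x^{\tr}Ax\equiv Q+tf\pmod{(w)}.$$

Since $B\equiv1$ modulo $t$, it is invertible, and so $(y,w)=(x,w)=\fa$. Thus $t,y,w$ generate the maximal ideal of $T$, and the substitution
$$t\mapsto t,\qquad x_i\mapsto y_i,\qquad z_j\mapsto w_j$$
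is a $k[[t]]$-algebra automorphism of $T$. It maps $\fa$ onto $(y,w)=\fa$, and it maps $(Q,z)$ onto $(\sum y_i^2,w)=(Q+tf,w)$.
\end{proof}

\section{Complete intersections}

For a field $k$ of characteristic $p$, put
$$E=k[[x_0,\dots,x_d]]/(Q,x_0^q,\dots,x_d^q),\qquad h_d(q)=\dim_kE.$$
The algebra $E$ is obtained from $\mathbf F_p[x_0,\dots,x_d]/(Q,x_0^q,\dots,x_d^q)$ by extending scalars. Hence $h_d$ does not depend on $k$, and it is the Hilbert-Kunz function of $R_{p,d}$.

\begin{Theorem}
\label{main}
Let $(R,\fm,k)$ be a non-regular complete intersection of dimension $d$ and characteristic $p>2$, with arbitrary residue field. Then $\length(R/\fm^{[q]})\ge h_d(q)$ for every $q$. In particular,
$$\e_{HK}(R)\ge\e_{HK}(R_{p,d}).$$
\end{Theorem}

\begin{proof}
As $R$ is not regular, its embedding dimension is $d+1+r$ for some $r\ge0$. In the notation of Section 3, Proposition~\ref{cohen} gives $\widehat R\cong S/(f,g_1,\dots,g_r)$ with $f,g_1,\dots,g_r\in\fn^2$. Fix $q$ and let $D=S/\fn^{[q]}$. Then
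$$R/\fm^{[q]}\cong D/(f,g_1,\dots,g_r)\qquad\text{and}\qquad T/\fa^{[q]}=D[[t]].$$

The automorphism of Proposition~\ref{rigid} preserves $\fa$, hence also $\fa^{[q]}$. It therefore induces an isomorphism of $k[[t]]$-algebras
$$D[[t]]/(Q+tf,\,z_1+tg_1,\dots,z_r+tg_r)\ \cong\ D[[t]]/(Q,z_1,\dots,z_r)=E[[t]].$$
The right side is free of rank $h_d(q)$ over $k[[t]]$. By Lemma~\ref{pencil},
$$\length(R/\fm^{[q]})=\dim_kD/(f,g_1,\dots,g_r)\ge h_d(q).$$
Dividing by $q^d$ and letting $q\to\infty$ gives the second assertion.
\end{proof}

\section{Remarks on the general case}

The complete intersection hypothesis entered only through the number of equations. Suppose that $p>2$ and $\widehat R\cong k[[X_1,\dots,X_n]]/I$, where $I\subseteq(X_1,\dots,X_n)^2$ is minimally generated by $c$ elements and $1\le c\le n$. The same proof gives
$$\length(R/\fm^{[q]})\ge h_{n-c}(q)\qquad\text{for every }q.$$
By Krull's height theorem $n-c\le\dim R$, and equality holds exactly when $R$ is a complete intersection. For any other ring the right side grows more slowly than $q^{\dim R}$, so the argument gives no bound on $\e_{HK}(R)$. Nor does it address part (2) of the Conjecture, for which we refer to \cite{CR}.

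\begin{thebibliography}{WY2}

\bibitem[AC]{AC} I.~M.~Aberbach and N.~O.~Cox-Steib, \emph{Bounds for the Hilbert-Kunz multiplicity of singular rings}, arXiv:2402.05822.

\bibitem[AE]{AE} I.~M.~Aberbach and F.~Enescu, \emph{New estimates of Hilbert-Kunz multiplicities for local rings of fixed dimension}, Nagoya Math. J. \textbf{212} (2013), 59--85.

\bibitem[BE]{BE} M.~Blickle and F.~Enescu, \emph{On rings with small Hilbert-Kunz multiplicity}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2505--2509.

\bibitem[CR]{CR} J.~Castillo-Rey, \emph{Strong Watanabe-Yoshida conjecture for complete intersections}, arXiv:2506.09019.

\bibitem[ES]{ES} F.~Enescu and K.~Shimomoto, \emph{On the upper semi-continuity of the Hilbert-Kunz multiplicity}, J. Algebra \textbf{285} (2005), 222--237; arXiv:math/0502289.

\bibitem[Ku]{Ku} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

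\bibitem[Li]{Li} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. \textbf{786} (2022), 55--77; arXiv:2007.14320.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Me]{Me} C.~Meng, \emph{Hilbert-Kunz multiplicity of quadrics decreases}, arXiv:2606.04346.

\bibitem[Mo]{Mo} P.~Monsky, \emph{The Hilbert-Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Pa]{Pa} R.~S.~Palais, \emph{Morse theory on Hilbert manifolds}, Topology \textbf{2} (1963), 299--340.

\bibitem[WY1]{WY1} K.-i.~Watanabe and K.-i.~Yoshida, \emph{Hilbert-Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra \textbf{230} (2000), 295--317.

\bibitem[WY2]{WY2} K.-i.~Watanabe and K.-i.~Yoshida, \emph{Hilbert-Kunz multiplicity of three-dimensional local rings}, Nagoya Math. J. \textbf{177} (2005), 47--75.

\end{thebibliography}

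\end{document}
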